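\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\def\E{\mathbb E}
\def\reals{\mathbb R}
\def\ind{\mathbb I}
\def\cS{\mathcal S}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cB{\mathcal B}
\def\cF{\mathcal F}
\def\sT{{\sf T}}
\def\<{\langle}
\def\>{\rangle}
\def\eps{\varepsilon}
\def\lp{\lessapprox}
\def\Reg{{\sf Regret}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\clip}{clip}

\title{Learning with Few Deployments: Batch Complexity of\\ Reinforcement Learning under Linear Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
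We consider an agent that plays $T$ episodes of an unknown Markov decision process whose rewards and transitions are linear in $d$ known features. Each episode has $H$ steps, and the agent may revise its behavior only between batches of episodes. Existing policies with regret of order $\sqrt T$ need $O(dH\log T)$ batches, while the known lower bound is $\Omega(H/\log_d T+\log\log T)$. Whether this lower bound can be attained has been open.

We show that it can. We propose a polynomial-time policy, built on single passes of stochastic gradient descent, that uses $O(H/\log_k T+\log\log T)$ batches of predetermined sizes, where $k$ is the smaller of $d$ and the number of actions. Its regret is $\widetilde O(dH^{7/2}\sqrt T)+\mathrm{poly}(d,H)$. The leading term is optimal in $d$ and $T$ up to logarithms, and no explorability condition is needed. A variant plays only deterministic Markov policies and switches between them $\mathrm{poly}(d,H)\log\log T$ times.
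\end{abstract}

\section{Introduction}
In clinical studies and on large online platforms, a new decision rule must be reviewed before it is deployed. The learner commits to a rule for many users, collects their outcomes, and only then revises the rule. The number of these \emph{batches} can matter as much as the loss incurred while learning.

We study this constraint in the linear Markov decision process (MDP) of \cite{JYWJ}. A state-action pair $z$ has a known feature vector $\phi(z)\in\reals^d$, and for each bounded function $f$ of the next state,
\begin{equation}\label{eq:intro}
\E[f(s_{h+1})\mid z_h=z]=\<\phi(z),\theta_{h,f}\>
\end{equation}
for an unknown vector $\theta_{h,f}$. We address the following question.
\begin{quote}
How many batches are needed to achieve regret $\mathrm{poly}(d,H)\sqrt T$, up to logarithmic factors, over $T$ episodes of length $H$?
\end{quote}

For tabular MDPs, $O(H+\log\log T)$ batches suffice \cite{ZJZJ}. For linear MDPs, \cite{QW} give the lower bound $\Omega(H/\log_dT+\log\log T)$. The best upper bound is $O(dH\log T)$, obtained by updating whenever the determinant of a design matrix doubles \cite{GXDY,WZG,HZZG}. Those update times depend on the data. With $B$ batches fixed in advance, the regret bound of \cite{WZG} has an extra term of order $T/B$. The survey \cite[Section 7.2]{YWW} poses the question of whether the tabular guarantees extend to linear models.

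There are two obstacles. First, some feature directions can be reached only with tiny probability, so the parameters in \eqref{eq:intro} cannot be estimated well. Here a regression bound suffices (Lemma~\ref{lem:fit}), and one step in its proof follows Javanmard's work on dynamic pricing \cite{Jav}. One makes a single pass of stochastic gradient descent (SGD) on the likelihood and telescopes the squared distance to the true parameter. This bounds the cumulative \emph{prediction} error along the observed features, with no condition on their eigenvalues. In our setting the lemma gives accurate predictions on a set of pairs that the agent can recognize and that it seldom leaves.

The second obstacle is specific to batches. With $\log\log T$ batches, each batch is much larger than the last. It must therefore visit states whose probability is below the accuracy of all earlier estimates, and must do so using only the actions that still look good. In the tabular case one estimates each relevant transition probability up to a \emph{multiplicative} error \cite{ZJZJ}. Regression in a linear model gives only \emph{additive} errors.

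Our main new tool removes this obstacle. Suppose an exploration rule matches the visiting probabilities of all policies, from every starting state, up to a factor $\kappa$ and an additive error $\delta$. Run it twice, joining the two runs at a random step by one random action. We prove that the additive error drops to $2H\delta^2$, while the factor grows only to $4kH\kappa^2$. A constant number of such \emph{splices} turns an error $T^{-c}$ into an error $1/T$, without new data.

\subsection{Organization of paper and our main contributions}
Section~\ref{sec:model} sets up the model. Section~\ref{sec:policy} describes the policy and states the main result, Theorem~\ref{thm:main}: regret $\widetilde O(dH^{7/2}\sqrt T)+\mathrm{poly}(d,H)$ with $O(H/\log_kT+\log\log T)$ batches. Section~\ref{sec:lower} shows that neither term of the batch count can be removed. In the tabular case the theorem also improves the term $H$ of \cite{ZJZJ} to $H/\log_{|\cA|}T$, which matches their lower bound. Section~\ref{sec:ext} treats deterministic policies, and reduces the dependence of the switching cost on $T$ from $\log T$ to the optimal $\log\log T$. The theorems are proved in Section~\ref{sec:thm}, the main lemmas in Section~\ref{sec:lem}, and two technical lemmas in the appendices.

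\subsection{Related literature}
\noindent{\bf Learning with limited adaptivity.}
For multi-armed bandits, $\Theta(\log\log T)$ batches are necessary and sufficient for regret of order $\sqrt T$ \cite{CDS,PRCS,GHRZ}, and our batch sizes follow the schedule used there. Linear contextual bandits are treated in \cite{RYZ}. For tabular MDPs, \cite{QYMW,ZJZJ} combine exploration layer by layer, an absorbing state for poorly known transitions, and elimination. We keep this outline, and eliminate actions as in \cite{EMM}.

\smallskip\noindent{\bf Exploration in linear MDPs.}
Without a batch constraint the minimax regret is $\widetilde\Theta(d\sqrt{H^3T})$ for large $T$ \cite{ZGS,HZZG}. A near-optimal policy can be \emph{identified} in $H$ batches, under an explorability condition \cite{Huang,QW} or without one \cite{ZCLDW}. These methods do not control the loss during exploration, and exploring before committing gives regret of order $T^{2/3}$ at best. Our initial exploration rule spans the expected features of all policies, an idea from \cite{MBFR} that builds on barycentric spanners \cite{AK}. The greedy log-determinant design of Section~\ref{sec:alg} is also standard; see \cite{AKKS}.

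\smallskip\noindent{\bf Stochastic gradient methods.}
Inequality \eqref{eq:tele} below is the noiseless squared-loss form of \cite[Lemma 3.2]{Jav}. For squared loss it goes back to \cite{CLW}. Lemma~\ref{lem:sgd} is a variant of the bound for averaged SGD in \cite{BM}, and we raise its confidence level as in \cite{HS}. The rest of the analysis uses the estimator only through the resulting Lemma~\ref{lem:fit}.

\section{Model}\label{sec:model}
The state space $\cS$ is an arbitrary measurable space, and the action set $\cA$ is finite with $|\cA|\ge2$. Every episode starts at a fixed state $s_1$. At layer $h=1,\dots,H$ the agent sees $s_h$ and chooses $a_h$. We write $z_h=(s_h,a_h)$. The agent receives a reward $\tilde r_h\in[0,1]$ with mean $r_h(z_h)$ and moves to $s_{h+1}\sim P_h(\cdot\mid z_h)$. The joint law of $(\tilde r_h,s_{h+1})$ depends only on $h$ and $z_h$. Let $P_hf(z)=\E[f(s_{h+1})\mid z_h=z]$. A random initial state is covered by adding one layer and one feature.

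An \emph{episode policy} may randomize and may use the earlier part of the same episode. A \emph{batch} is a set of consecutive episodes whose policies are all fixed before the first of them starts.

\subsection{Technical assumptions and notations}
\begin{assumption}\label{ass}
A map $\phi:\cS\times\cA\to\reals^d$ with $d\ge2$ and $\|\phi\|\le1$ is known. For every $h$ and every measurable $f:\cS\to[-1,1]$, each of $r_h$ and $P_hf$ has the form $\<\phi(\cdot),\theta\>$ with $\|\theta\|\le\sqrt d$.
\end{assumption}

Let $k=\min(|\cA|,d)$ and $\|x\|_\Lambda^2=x^\sT\Lambda x$. The letter $C$ denotes absolute constants. We write $a\lp b$ if $a\le(dH\log T)^Cb$.

If $T<(dH)^{C_0}$, our policy plays a single arbitrary batch and loses at most $H(dH)^{C_0}$. Otherwise $T\ge(dH)^{C_0}$, which we assume from now on. The absolute constant $C_0$ is chosen so large that each of the finitely many factors hidden by $\lp$ below is at most $T^{1/200}$. We set
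\[
\iota=100\log T,\quad \beta=210\sqrt{d\log T},\quad \tau=T^{-1/40},\quad \rho=T^{1/200},\quad \eps=2dH(\beta\tau+d/T).
\]
Thus $\eps\lp\tau$ and $\rho^2\eps\le1/4$.

A \emph{menu} $\cD$ assigns a nonempty set $\cD_h(s)\subseteq\cA$ to each layer and state. A policy is \emph{admissible} if it always plays from the menu. By \cite{AK}, one can find in polynomial time a list of $k$ actions in $\cD_h(s)$, possibly with repetitions, whose features represent every $\phi(s,a)$, $a\in\cD_h(s)$, with coefficients in $[-2,2]$. A \emph{basis step} plays a uniformly random entry of this list. For every seminorm $p$ and every bounded $f\ge0$,
\begin{equation}\label{eq:basis}
\max_{a\in\cD_h(s)}p(\phi(s,a))\le2k\,\E_{\rm basis}\,p(\phi(s,a)),\qquad
\max_{a\in\cD_h(s)}P_hf(s,a)\le2k\,\E_{\rm basis}\,P_hf(s,a).
\end{equation}
The second inequality is the first with $p=|\<\cdot,\theta\>|$, where $P_hf=\<\phi,\theta\>\ge0$.

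\subsection{Benchmark policy and regret minimization}
Let $V^\pi$ be the expected total reward of $\pi$, and let $V_h^*,Q_h^*$ be the optimal value functions. If $\pi_t$ is the policy of episode $t$, then
\[
\Reg(T)=\sum_{t=1}^T\big(V_1^*(s_1)-V^{\pi_t}\big).
\]
A menu is \emph{sound} if it contains every action with $Q_h^*(s,a)=V_h^*(s)$. Let $\Delta(\cD)$ be the supremum of $V_1^*(s_1)-V^\pi$ over admissible $\pi$.

\section{Learning policy}\label{sec:policy}
The policy keeps a sound menu, plays only admissible policies, and shrinks the menu as data arrive. We first describe its components.

\subsection{Estimation by stochastic gradient descent}
Given pairs $(x_i,y_i)$, $i\le n$, one \emph{run} takes unit steps on the Gaussian negative log-likelihood $\frac12(y_i-\<x_i,\theta\>)^2$ and averages the iterates:
\[
\theta_1=0,\qquad\theta_{i+1}=\theta_i+(y_i-\<x_i,\theta_i\>)x_i,\qquad\bar\theta=\frac1n\sum_{i=1}^n\theta_i.
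\]
\begin{lemma}\label{lem:sgd}
Let the pairs be i.i.d.\ with $\|x\|\le1$, $|y|\le1$ and $\E[y\mid x]=\<x,\theta\>$. Let $\Sigma=\E xx^\sT$, which may be singular. Then $\E\|\bar\theta-\theta\|^2_{I+n\Sigma}\le2\|\theta\|^2+4d$.
\end{lemma}

Fix a layer and an episode policy, and let $\Sigma$ be the second moment of $\phi(z)$ at that layer. We keep \emph{one} transition from each episode. A \emph{design sample} of size $n$ consists of $n$ such transitions. It defines
\[
\Lambda=\iota I+\sum_{i=1}^n\phi(z^i)\phi(z^i)^\sT,\qquad\sigma(z)=\|\phi(z)\|_{\Lambda^{-1}}.
\]
A \emph{block} with $q$ runs consists of $qn$ further transitions. To \emph{fit} a label $y$, which is a function of the transition, we compute the $q$ averages $\bar\theta$. Around each we take the smallest $\Lambda$-ball that contains more than half of them, and we return the center $\widehat\theta$ of the smallest of these balls.

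\begin{lemma}\label{lem:fit}
With probability at least $1-2dT^{-10}$,
\begin{equation}\label{eq:shape}
\tfrac12(\iota I+n\Sigma)\preceq\Lambda\preceq2(\iota I+n\Sigma).
\end{equation}
Given such a $\Lambda$, let $y\in[-1,1]$ be a label chosen independently of the block, with $\E[y\mid z]=\<\phi(z),\theta\>$ and $\|\theta\|\le\sqrt d$. Then $\|\widehat\theta-\theta\|_\Lambda\le\beta$ with probability at least $1-e^{-q/8}$. In that case $|\<\phi(z),\widehat\theta-\theta\>|\le\beta\sigma(z)$ for all $z$.
\end{lemma}

\subsection{Planning on known pairs}
The policy builds for each layer $h$ a design sample, a \emph{known set} $K_h=\{z:\sigma_h(z)\le\tau\}$, and a store of unread blocks with $q_1=\lceil200d^2\log T\rceil$ runs each. Let $\omega_{h,j}=\prod_{i=h}^{j-1}\ind(z_i\in K_i)$ indicate that an episode stays in the known sets from layer $h$ until it arrives at layer $j$.

Fix a menu. For each layer $j$ whose predecessors all have known sets, fix a map $\psi_j$ from pairs to the unit ball of $\reals^D$, where $D\le d^2$. For $h\le j$ put
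\[
v^\pi_{h,j}(s)=\E_\pi[\psi_j(z_j)\,\omega_{h,j}\mid s_h=s].
\]
\begin{lemma}\label{lem:plan}
Suppose the design samples satisfy \eqref{eq:shape}. There is a polynomial-time planner that opens one unread block per layer and has the following property with probability at least $1-T^{-10}$. For every $j$ and $w\in\reals^D$ it returns an admissible deterministic Markov policy $\pi_w$ and estimates $\widehat v^{\,w}_{h,j}(s)\in[-1,1]^D$ such that, for all $h\le j$, all $s$ and all admissible $\pi$,
\[
\<v^\pi_{h,j}(s)-v^{\pi_w}_{h,j}(s),w\>\le\eps\|w\|,\qquad\|\widehat v^{\,w}_{h,j}(s)-v^{\pi_w}_{h,j}(s)\|\le\eps.
\]
\end{lemma}
The planner is fitted value iteration and is given in Appendix~\ref{app:plan}. Each new choice of menu or of maps $\psi_j$ uses new blocks.

\subsection{Covers and splicing}
For bounded $f\ge0$ define
\[
\cB_hf(s)=\max_{a\in\cD_h(s)}\ind((s,a)\in K_h)\,P_hf(s,a),\qquad\cB_{h,j}=\cB_h\cdots\cB_{j-1},
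\]
where $\cB_{j,j}$ is the identity. Thus $\cB_{h,j}f(s)$ is the largest value of $\E_\pi[f(s_j)\omega_{h,j}\mid s_h=s]$ over admissible $\pi$.

A \emph{route} $\mu_{h,j}$ is an admissible randomized rule that starts from any state at layer $h$ and acts at layers $h,\dots,j-1$. Let $\mu_{h,j}f(s)$ be the mean of $f(s_j)$ when the route starts at $s$. Routes are defined for all $j$ such that $K_1,\dots,K_{j-1}$ have been built.

\begin{definition}
A family of routes is a $(\kappa,\delta)$-\emph{cover}, with $\kappa\ge1$ and $\delta>0$, if for all $h\le j$, all $s$ and all measurable $f:\cS\to[0,1]$,
\[
\cB_{h,j}f(s)\le\kappa\,\mu_{h,j}f(s)+\delta.
\]
\end{definition}

\noindent{\bf Base cover.} For $h<j$, the route $\mu_{h,j}$ started at $s$ calls the planner with terminal layer $j-1$ and $\psi_{j-1}=\phi\,\ind(\cdot\in K_{j-1})$. It begins with $G=\eps^2I$ and an empty list, and repeats the following step.
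\begin{quote}
Write $G^{-1}=\sum_{i=1}^dw_iw_i^\sT$. If some $w\in\{\pm w_i\}$ gives an estimate $\widehat v=\widehat v^{\,w}_{h,j-1}(s)$ with $\|\widehat v\|_{G^{-1}}>1$, append $\pi_w$ to the list and add $\widehat v\widehat v^\sT$ to $G$. Otherwise stop.
\end{quote}
It then follows a uniformly random policy from the list, or any admissible policy if the list is empty.

\begin{lemma}\label{lem:base}
On the event of Lemma~\ref{lem:plan}, these routes form a $(\kappa,\delta)$-cover with $\kappa\lp1$ and $\delta\lp\tau$.
\end{lemma}

\noindent{\bf Splicing.} The \emph{splice} $\mu'$ of a family $\mu$ is defined as follows. The route $\mu'_{h,j}$ chooses uniformly among $j-h+1$ options. One option is to run $\mu_{h,j}$. For each $\ell\in\{h,\dots,j-1\}$, another option is to run $\mu_{h,\ell}$, take a basis step at layer $\ell$, and run $\mu_{\ell+1,j}$ from the state reached.

\begin{lemma}[Splicing]\label{lem:splice}
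The splice of a $(\kappa,\delta)$-cover is a $(4kH\kappa^2,\,2H\delta^2)$-cover.
\end{lemma}

The \emph{spliced cover} is the result of splicing the base cover six times. It has
\begin{equation}\label{eq:cover}
\kappa\lp1,\qquad\delta\lp\tau^{64}\le1/T.
\end{equation}

\subsection{The policy}\label{sec:alg}
Let
\[
g=\Big\lfloor\frac{\log T}{20\log(2k)}\Big\rfloor\ge1,\qquad m^*=\lceil\log_2\log_2T\rceil,\qquad q_2=\lceil80\log T\rceil.
\]
Once the transition to be kept has been observed, an episode is completed with arbitrary admissible actions.

\begin{algorithm}[h]
\textbf{Explore$(N)$}, which builds new known sets and a new store.

For $j=1,\,1+g,\,1+2g,\dots$ with $j\le H$, run one batch:
\begin{enumerate}
\item Build the spliced cover from $K_1,\dots,K_{j-1}$.
\item For each layer $\ell\le H$ with $j\le\ell<j+g$, use the policy that follows the cover from $s_1$ to layer $j$ and then takes basis steps. Collect at layer $\ell$ a design sample of size $N$, and $2H+2m^*+5$ blocks with $q_1$ runs each.
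\item Define $K_\ell$ from the design sample, and store the blocks unread.
\end{enumerate}
\end{algorithm}

\begin{algorithm}[h]
\textbf{Eliminate$(n)$}, which shrinks the menu in two batches.
\begin{enumerate}
\item \emph{First batch.} Build the spliced cover for the current menu. For each $\ell$, let $\nu_\ell^0$ follow the cover to layer $\ell$ and take a basis step. Collect from it a design sample of size $n$ at layer $\ell$, with matrix $\Lambda^0_\ell$.
\item \emph{Balancing.} Put $\chi_\ell=\sqrt n\,(\Lambda_\ell^0)^{-1/2}\phi$ and $\psi_\ell=\rho^{-2}\chi_\ell\chi_\ell^\sT\,\ind(\|\chi_\ell\|\le\rho)$, viewed as a vector in $\reals^{d^2}$. For each $\ell$, let $J=\lceil\rho^2\rceil$ and $G_0=JI$. For $i=1,\dots,J$, call the planner with terminal layer $\ell$ and $w=G_{i-1}^{-1}$, and set
\[
\pi^i=\pi_w,\qquad G_i=G_{i-1}+\rho^2\,\widehat v^{\,w}_{1,\ell}(s_1).
\]
Let $\nu^1_\ell$ be the uniform mixture of $\pi^1,\dots,\pi^J$.
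\item \emph{Second batch.} For each $\ell$, collect at layer $\ell$, from the equal mixture of $\nu^0_\ell$ and $\nu^1_\ell$, a design sample of size $n$ and one block with $q_2$ runs. Let $\Lambda_\ell,\sigma_\ell$ refer to this sample.
\item \emph{Update.} Set $V^\pm_{H+1}=0$. For $h=H,\dots,1$, fit the two labels $(\tilde r_h+V^\pm_{h+1}(s_{h+1}))/H$ on the new block of layer $h$, obtaining $\widehat\theta^\pm_h$. Set
\[
Q_h^\pm=\clip_{[0,H-h+1]}\big(H\<\phi,\widehat\theta_h^\pm\>\pm H\beta\sigma_h\big),\qquad V_h^\pm(s)=\max_{a\in\cD_h(s)}Q_h^\pm(s,a).
\]
The new menu is $\cD_h'(s)=\{a\in\cD_h(s):Q_h^+(s,a)\ge V_h^-(s)\}$.
\end{enumerate}
\end{algorithm}

Starting from the full menu, the policy runs the following schedule and stops after episode $T$.
\begin{enumerate}
\item Explore$(\lceil T^{0.4}\rceil)$, then Eliminate$(\lceil T^{0.4}\rceil)$.
\item Explore$(\lceil T^{0.65}\rceil)$.
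\item Eliminate$(n_m)$ for $m=1,\dots,m^*$, where $n_m=\lceil T^{1-2^{-m}}/(H\log T)\rceil$.
\item One last batch with any admissible policy.
\end{enumerate}
If a step is undefined, for example because a menu becomes empty, the policy acts arbitrarily from then on. This happens only when one of the events above fails.

\subsection{Regret analysis}
\begin{theorem}\label{thm:main}
Let Assumption~\ref{ass} hold and $T\ge4$. The policy uses at most
\[
\min\Big\{2H,\ \frac{80H\log(2k)}{\log T}\Big\}+2\log_2\log_2T+7
\]
batches, whose sizes are fixed in advance. With probability at least $1-T^{-2}$,
\[
\Reg(T)\le C\,dH^{7/2}\sqrt T\,\log^2T+(dH)^C.
\]
The number of arithmetic operations and feature evaluations is polynomial in $d,H,|\cA|$ and $T$.
\end{theorem}

The proof rests on one lemma for each subroutine. Both hold on the \emph{good event} that every design sample satisfies \eqref{eq:shape}, every planner succeeds, and every fit in step 4 of Eliminate succeeds. Let $\zeta$ be the largest probability with which an admissible policy leaves the known sets, that is, $\zeta=\sup_\pi\E_\pi[1-\omega_{1,H+1}]$.

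\begin{lemma}\label{lem:explore}
For $N\le T$, Explore$(N)$ uses $\lp N$ episodes and ends with $\zeta\lp T^{1/10}/N$.
\end{lemma}

\begin{lemma}\label{lem:elim}
Let $\rho^2\le n\le T$ and let the menu be sound. Eliminate$(n)$ uses $Hn(q_2+2)$ episodes and returns a sound menu $\cD'$ with
\[
\Delta(\cD')\le CH^3\Big(\frac{d\log T}{\sqrt n}+\zeta\Big).
\]
\end{lemma}

\begin{remark}
By the lower bound $\Omega(d\sqrt{H^3T})$ of \cite{ZGS}, the leading term is optimal in $d$ and $T$ up to logarithms, even among fully adaptive policies. We do not attain the optimal power of $H$. The exponent in the additive term $(dH)^C$ is very large, and we have not tried to reduce it.
\end{remark}

\begin{remark}
Some authors require a single mixture policy per batch. Each of our batches uses at most $H$ policies, equally often. One can double the batch and pick one of them uniformly for each episode. By a Chernoff bound, each then gets enough episodes with probability $1-T^{-10}$.
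\end{remark}

\subsection{A lower bound on the number of batches}\label{sec:lower}
For fixed $d$ and $H$, regret $\widetilde O(\sqrt T)$ requires $\Omega(\log\log T)$ batches \cite{GHRZ,QW}. The other term is also necessary. The next proposition is the combination-lock bound of \cite{ZJZJ,QW}. We include its proof to exhibit the dependence on $k$.

\begin{propo}\label{prop:lower}
Let $T\ge d\ge3$. Every policy that uses at most $H\log(2k)/(12\log T)$ batches, even of adaptively chosen sizes, has expected regret at least $T/2$ on some instance satisfying Assumption~\ref{ass}.
\end{propo}

\section{Extension to deterministic policies}\label{sec:ext}
A second measure of adaptivity is the \emph{switching cost}. Each episode must use a deterministic Markov policy, and one counts the changes of policy. The known bounds for regret of order $\sqrt T$ are $O(dH\log T)$ \cite{GXDY,WZG} and $\Omega(dH\log\log T)$ \cite{QW}.

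\begin{theorem}\label{thm:switch}
Under Assumption~\ref{ass}, there is a policy that satisfies the regret bound of Theorem~\ref{thm:main}, plays only deterministic Markov policies, and has switching cost at most $(dH)^C\log\log T$.
\end{theorem}

This settles the dependence on $T$. It leaves a polynomial gap in $d$ and $H$, and we do not claim that this variant runs in polynomial time.

\section{Proof of main theorems}\label{sec:thm}
\subsection{Proof of Theorem~\ref{thm:main}}
Each call of Explore takes $\lceil H/g\rceil$ batches, and $g\ge\log T/(40\log 2k)$. The rest of the schedule takes $2(m^*+1)+1$ batches. This gives the stated count. Each batch opens at most one stored block per layer, so the store is never exhausted.

We next bound the probability of the good event. Every episode contributes to only one design sample or block. Nothing computed before a stored block is opened depends on that block. So, conditionally on all data read earlier, it still has its original i.i.d.\ law, and Lemma~\ref{lem:plan} applies. In step 4 of Eliminate, the labels of layer $h$ are defined from the samples of later layers, which come from different episodes. These labels lie in $[0,1]$ and have coefficient vectors of norm at most $\sqrt d$, so Lemma~\ref{lem:fit} applies. There are $\lp1$ events in all, each with conditional failure probability at most $2dT^{-10}$. Hence the good event has probability at least $1-T^{-2}$. We work on it from now on.

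Stage 1 of the schedule has $\lp T^{0.4}$ episodes, so its regret is $\lp T^{0.4}$. Lemma~\ref{lem:explore} gives $\zeta\lp T^{-0.3}$, and then Lemma~\ref{lem:elim} gives a sound menu with $\Delta\lp T^{-0.2}$.

Stage 2 has $\lp T^{0.65}$ episodes, all admissible, so its regret is $\lp T^{0.45}$. It ends with $\zeta\lp T^{-0.55}$. This bound remains valid afterwards, because menus only shrink.

In stage 3, call $m$ has at most $CT^{1-2^{-m}}$ episodes. The first call therefore costs $\lp T^{0.3}$. After call $m$, Lemma~\ref{lem:elim} gives
\[
\Delta\le C\,dH^{7/2}(\log T)^{3/2}\,T^{-1/2+2^{-m-1}}+CH^3\zeta.
\]
Multiplying the first term by the length $CT^{1-2^{-m-1}}$ of the next call gives $CdH^{7/2}(\log T)^{3/2}\sqrt T$. The same bound holds for stage 4, since $T^{2^{-m^*}}\le2$. The second term contributes at most $CH^3\zeta T\lp T^{0.45}$ in total. All terms that are $\lp T^{0.45}$ are at most $\sqrt T$, and $m^*\le C\sqrt{\log T}$. This proves the regret bound.

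Menus, basis lists and routes are computed only at states that are visited or stored. At a given state, the menu and the basis list depend on $\phi(s,\cdot)$ and on the stored vectors and matrices. A spliced route uses at most $64$ base routes, and each makes $O(d^2\log T)$ planner calls, by Section~\ref{sec:base}. The running time is therefore polynomial.\qed

\subsection{Proof of Proposition~\ref{prop:lower}}
Let $k'=\min(|\cA|,d-1)\ge2$, and let all actions beyond the first $k'$ duplicate action 1. There are two states, \emph{alive} and \emph{dead}, with features $\phi(\text{alive},a)=e_a$ and $\phi(\text{dead},a)=e_d$. Draw secret actions $a_1^*,\dots,a_H^*$ independently and uniformly from $\{1,\dots,k'\}$. The agent starts alive and stays alive as long as it plays $a_h^*$. It earns reward 1 if all $H$ actions are correct, and no reward otherwise. Assumption~\ref{ass} holds and $V_1^*(s_1)=1$.

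Put $m=\lceil\log_{k'}(2T^2)\rceil\le12\log T/\log(2k)$. The bound $B$ on the number of batches satisfies $Bm\le H$, and we may assume $B\le T$. Fix the learner's random seed. Let $E_i$ be the event that, for each $i'\le i$, no episode of batch $i'$ gets its first $i'm$ actions right.

The event $E_{i-1}$, and on it all observations before batch $i$, are determined by the first $(i-1)m$ secret actions. Given these, each episode of batch $i$ has a fixed sequence of actions that it plays while alive. This sequence matches the next $m$ secret actions with probability at most $k'^{-m}$. Hence $\mathbb P(E_{i-1}\setminus E_i)\le Tk'^{-m}\le1/(2T)$, and $\mathbb P(E_B)\ge1/2$. No reward is earned on $E_B$, so the regret averaged over the secret is at least $T/2$.\qed

\subsection{Proof of Theorem~\ref{thm:switch}}
We take $g=1$, which does not affect the regret analysis, and make three further changes.

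\emph{A base cover that does not plan at each state.} For $j=h+1$ the route is a basis step, and \eqref{eq:basis} gives the cover inequality. Let $j\ge h+2$, and use the planner with terminal layer $j-1$ and the same $\psi_{j-1}$ as before. Put $u_w=P_h[v^{\pi_w}_{h+1,j-1}]$. By Appendix~\ref{app:plan}, the planner computes a $d\times d$ matrix $A_w$ with $\|A_w\phi(z)-u_w(z)\|\le\eps$ on $K_h$, and only finitely many pairs $(\pi_w,A_w)$ occur.

Choose $w^1,\dots,w^{d^2}$ so that every $A_w$ is a combination of the $A_{w^i}$ with coefficients in $[-1,1]$. A basis of maximal volume has this property \cite{AK}. The route takes a basis step and then follows a uniformly random $\pi_{w^i}$.

Let $f:\cS\to[0,1]$, write $P_{j-1}f=\<\phi,\theta\>$, and take $w=\theta$. Let $z=(s,a)$, where $a$ is the action of $\pi_w$ at state $s$ and layer $h$. By Lemma~\ref{lem:plan},
\[
\cB_{h,j}f(s)\le\ind(z\in K_h)\<u_w(z),\theta\>+\sqrt d\,\eps\le\sum_{i=1}^{d^2}\<u_{w^i}(z),\theta\>+(d^2+2)\sqrt d\,\eps.
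\]
Here we used that $\<u_{w^i}(z),\theta\>$ is nonnegative. It is also at most the mean of $f(s_j)$ when $z$ is followed by $\pi_{w^i}$. By \eqref{eq:basis}, the sum is therefore at most $2kd^2\mu_{h,j}f(s)$. So the conclusion of Lemma~\ref{lem:base} holds for this cover.

Each new route is a mixture of at most $kd^2$ deterministic Markov rules. A splice turns a bound $b$ on this number into $Hkb^2$, because the layer of the joint is drawn before the route starts. The spliced cover thus mixes at most $(dH)^C$ such rules.

\emph{A sparse balancing mixture.} By Carath\'eodory's theorem, we may replace $\nu_\ell^1$ by a mixture of at most $d^2+1$ of the $\pi^i$ that has the same average of the estimates $\widehat v$. The matrix $\bar M$ of Section~\ref{sec:elim} changes by at most $2\rho^2\eps\le1/2$ in norm. The new matrix therefore satisfies $I+\bar M'\succeq\frac12(I+\bar M)$, and only constants change in Lemma~\ref{lem:elim}.

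\emph{Grouping.} Before each batch, draw the deterministic policy of every episode. Play equal policies consecutively, and afterwards return the data to their original order. The law of the data is unchanged, and every policy played is admissible. Each of the $O(H+\log\log T)$ batches now has at most $(dH)^C$ switches.\qed

\section{Proof of main lemmas}\label{sec:lem}
\subsection{Proof of Lemma~\ref{lem:sgd}}
Let $\xi_i=y_i-\<x_i,\theta\>$. Write $\theta_i-\theta=b_i+m_i$, where $b_1=-\theta$, $m_1=0$ and
\[
b_{i+1}=(I-x_ix_i^\sT)b_i,\qquad m_{i+1}=(I-x_ix_i^\sT)m_i+\xi_ix_i.
\]
Since $\|x\|\le1$, we have
\begin{equation}\label{eq:step}
(I-xx^\sT)^2+xx^\sT\preceq I.
\end{equation}
Hence $\<x_i,b_i\>^2\le\|b_i\|^2-\|b_{i+1}\|^2$. Telescoping bounds the cumulative prediction error:
\begin{equation}\label{eq:tele}
\sum_{i=1}^n\<x_i,b_i\>^2\le\|\theta\|^2.
\end{equation}
Let $\bar b,\bar m$ be the averages over $i\le n$, and let $G=I+n\Sigma$. As $x_i$ is independent of $b_i$, inequality \eqref{eq:tele} and convexity give $n\E\|\bar b\|_\Sigma^2\le\|\theta\|^2$. Also $\|\bar b\|\le\|\theta\|$. So $\E\|\bar b\|_G^2\le2\|\theta\|^2$.

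Let $S_i=\E m_im_i^\sT$. We have $\E[\xi_i\mid x_i]=0$ and $\E[\xi_i^2\mid x_i]\le1$, so \eqref{eq:step} gives $S_i\preceq I$ by induction. For $j\ge i$, $\E m_jm_i^\sT=(I-\Sigma)^{j-i}S_i$. The matrix $G(I-\Sigma)^{j-i}$ is positive semidefinite, so
\[
0\le\E\<m_i,Gm_j\>\le\tr\big(G(I-\Sigma)^{j-i}\big).
\]
Summing over $i,j$ and over the eigenvalues $\lambda$ of $\Sigma$,
\[
\E\|\bar m\|_G^2\le\frac2n\sum_\lambda(1+n\lambda)\min(n,1/\lambda)\le4d.
\]
Finally, $\bar b$ is a function of the $x_i$, and $\bar m$ has mean zero given the $x_i$. The cross term therefore vanishes.\qed

\subsection{Proof of Lemma~\ref{lem:base}}\label{sec:base}
The case $h=j$ is trivial, so let $h<j$. Each addition at least doubles $\det G$, and $\|\widehat v\|^2\le d$. After $b$ additions we therefore have $2^b\le(1+b/\eps^2)^d$. As $\eps\ge1/T$ and $d\le T$, this forces $b\le b_0:=6d\log T$.

Write $v^\pi=v^\pi_{h,j-1}(s)$, and consider the final matrix $G$. For $w=\pm w_i$ we have $\|w\|\le1/\eps$ and $\<\widehat v^{\,w},w\>\le\|\widehat v^{\,w}\|_{G^{-1}}\le1$. Lemma~\ref{lem:plan} then gives $\<v^\pi,w\>\le3$ for all admissible $\pi$. Hence $\|v^\pi\|_{G^{-1}}\le3\sqrt d$.

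Let $f:\cS\to[0,1]$ and $P_{j-1}f=\<\phi,\theta\>$. For every $\pi$,
\[
0\le\<v^\pi,\theta\>=\E_\pi[f(s_j)\omega_{h,j}\mid s_h=s]\le\E_\pi[f(s_j)\mid s_h=s].
\]
Let $\widehat v_1,\dots,\widehat v_b$ be the vectors that were added. Each is within $\eps$ of the true vector of its policy, and $\|\theta\|\le\sqrt d$. Thus
\[
\<v^\pi,\theta\>\le3\sqrt d\,\|\theta\|_G\le3\sqrt d\Big(\eps\sqrt d+\sum_{i=1}^b|\<\widehat v_i,\theta\>|\Big)\le3\sqrt d\,b_0\,\mu_{h,j}f(s)+3d(b_0+1)\eps.
\]
Taking the maximum over $\pi$ finishes the proof.\qed

\subsection{Proof of Lemma~\ref{lem:splice}}
Fix $j$ and $f:\cS\to[0,1]$, and let $F_\ell=\cB_{\ell,j}f$. Call a state $s$ \emph{high} at layer $\ell$ if $\ell=j$ or $F_\ell(s)\ge2\delta$. Call it \emph{low} otherwise. Split $F_\ell=F_\ell^{\rm hi}+F_\ell^{\rm lo}$ accordingly, so that $F_j^{\rm lo}=0$ and $F_\ell^{\rm lo}\le2\delta$.

At a high state with $\ell<j$, the additive error of the cover is at most $F_\ell/2$. At $\ell=j$ there is no error. Hence
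\begin{equation}\label{eq:high}
F_\ell^{\rm hi}\le2\kappa\,\mu_{\ell,j}f.
\end{equation}
Each option of $\mu'_{h,j}$ has probability at least $1/H$. If the starting state is high, then \eqref{eq:high} already gives $F_h\le2\kappa H\mu'_{h,j}f$ there.

For low starting states, we decompose according to the last low state before a high one. For $\ell<j$ define
\[
u_\ell(s)=\ind(s\text{ is low at }\ell)\,\cB_\ell F^{\rm hi}_{\ell+1}(s).
\]
The operators $\cB_\ell$ are monotone and subadditive. Therefore $0\le u_\ell\le F_\ell^{\rm lo}\le2\delta$, and $F_\ell^{\rm lo}\le u_\ell+\cB_\ell F_{\ell+1}^{\rm lo}$. Unrolling this recursion,
\[
F_h^{\rm lo}\le\sum_{\ell=h}^{j-1}\cB_{h,\ell}\,u_\ell.
\]
The key point is that $u_\ell$ is \emph{uniformly} small. Applying the cover inequality to $u_\ell/(2\delta)$, which takes values in $[0,1]$, gives
\[
\cB_{h,\ell}\,u_\ell\le\kappa\,\mu_{h,\ell}u_\ell+2\delta^2.
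\]
By \eqref{eq:high} and \eqref{eq:basis},
\[
u_\ell(s)\le4k\kappa\,\E_{\rm basis}\,P_\ell[\mu_{\ell+1,j}f](s,a).
\]
So $\mu_{h,\ell}u_\ell$ is at most $4k\kappa$ times the mean of $f(s_j)$ under option $\ell$ of the splice. Summing over $\ell$ gives
\[
F_h^{\rm lo}\le4kH\kappa^2\,\mu'_{h,j}f+2H\delta^2.
\]
Since $F_h$ equals $F_h^{\rm hi}$ or $F_h^{\rm lo}$ at each state, the lemma follows.\qed

\subsection{Proof of Lemma~\ref{lem:explore}}
We first prove a bound that is used twice. Suppose a design sample of size $n$ is collected at layer $\ell$ by following the spliced cover to layer $j\le\ell$ and then taking basis steps. We claim that for every admissible $\pi$ and every $t>0$,
\begin{equation}\label{eq:width}
\E_\pi\big[\omega_{1,j}\min\{1,\sigma(z_\ell)^2/t^2\}\big]\lp\frac{(2k)^{\ell-j}}{nt^2}+\frac1T.
\end{equation}

Let $f(s)=\max_{a\in\cD_\ell(s)}\min\{1,\sigma(s,a)^2/t^2\}$. By \eqref{eq:basis} and Jensen's inequality, $f(s)\le4k^2t^{-2}\E_{\rm basis}\sigma(s,a)^2$. Let $F(s)\in[0,1]$ be the largest mean of $f(s_\ell)$ over admissible policies started from $s_j=s$. Applying \eqref{eq:basis} at layers $\ell-1,\dots,j$ shows that $F(s)$ is at most $(2k)^{\ell-j}$ times the mean of $f(s_\ell)$ under basis steps.

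Under the sampling policy, the mean of $\sigma(z_\ell)^2$ is $\tr(\Sigma\Lambda^{-1})$, which is at most $2d/n$ by \eqref{eq:shape}. Hence
\[
\mu_{1,j}F(s_1)\le\frac{8k^2d\,(2k)^{\ell-j}}{nt^2}.
\]
The left side of \eqref{eq:width} is at most $\cB_{1,j}F(s_1)$, so \eqref{eq:cover} proves the claim.

Now take $n=N$ and $t=\tau$, and note that $(2k)^{\ell-j}\le T^{1/20}$ and $\tau^{-2}=T^{1/20}$. If an episode first leaves the known sets at layer $\ell$, then $\omega_{1,j}=1$ and $\sigma_\ell(z_\ell)>\tau$. By \eqref{eq:width}, this has probability $\lp T^{1/10}/N$. Summing over $\ell$ bounds $\zeta$. The number of episodes is $HN(1+(2H+2m^*+5)q_1)\lp N$.\qed

\subsection{Proof of Lemma~\ref{lem:elim}}\label{sec:elim}
Throughout, ``admissible'' refers to the old menu. In the first two steps we fix a layer $\ell$ and drop it from the notation.

\smallskip\noindent{\bf Step 1: the balancing mixture.} Define
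\[
M^\pi=\E_\pi\big[\omega_{1,\ell}\,\chi\chi^\sT\,\ind(\|\chi\|\le\rho)\big],\qquad M_i=M^{\pi^i},\qquad\bar M=\frac1J\sum_{i=1}^JM_i,
\]
where $\chi$ is evaluated at $z_\ell$. Let $G_i^*=JI+\sum_{t\le i}M_t$. The matrices $G_i$ are symmetric, because equal coordinates of $\psi$ receive equal estimates. By Lemma~\ref{lem:plan}, $\|G_i-G_i^*\|\le J\rho^2\eps\le J/4$. Hence $\frac12G_i^*\preceq G_i\preceq\frac32G_i^*$, and the Frobenius norm of $G_i^{-1}$ is at most $2\sqrt d/J$. For every admissible $\pi$ and every $i$, the choice of $\pi^i$ gives
\[
\tr\big(M^\pi(G_J^*)^{-1}\big)\le\tfrac32\tr(M^\pi G_{i-1}^{-1})\le3\tr\big(M_i(G^*_{i-1})^{-1}\big)+3\rho^2\eps\sqrt d/J.
\]
The last trace is at most $\rho^2/J\le1$. It is therefore at most $2\log(\det G_i^*/\det G_{i-1}^*)$. Summing over $i$ and using $G_J^*=J(I+\bar M)$,
\begin{equation}\label{eq:balance}
\tr\big(M^\pi(I+\bar M)^{-1}\big)\le6d\log(1+\rho^2)+\sqrt d\le d\log T.
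\end{equation}

\smallskip\noindent{\bf Step 2: widths after the second batch.} Let $\Sigma^0,\Sigma^1$ be the second moments of $\phi(z_\ell)$ under $\nu^0,\nu^1$. Let $\sigma^0=\|\phi\|_{(\Lambda^0)^{-1}}=\|\chi\|/\sqrt n$. Applying \eqref{eq:shape} to both design samples,
\[
\Lambda\succeq\tfrac14(\iota I+n\Sigma^0)+\tfrac n4\Sigma^1\succeq\tfrac18(\Lambda^0)^{1/2}(I+\bar M)(\Lambda^0)^{1/2}.
\]
Consequently
\[
\sigma^2\le\frac8n\,\chi^\sT(I+\bar M)^{-1}\chi\le8(\sigma^0)^2.
\]
We bound $\E_\pi\min\{1,4\beta\sigma(z_\ell)\}$ for admissible $\pi$ by splitting into three cases.
\begin{itemize}
\item The event $\omega_{1,\ell}=0$ contributes at most $\zeta$.
\item The event $\omega_{1,\ell}=1$, $\|\chi\|\le\rho$ contributes at most $4\beta\sqrt{8d\log T/n}$, by \eqref{eq:balance} and the Cauchy--Schwarz inequality.
\item If $\omega_{1,\ell}=1$ and $\|\chi\|>\rho$, then $\min\{1,\sigma^0\}\ge\rho/\sqrt n$. So
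\[
\min\{1,4\beta\sigma\}\le12\beta\min\{1,\sigma^0\}\le\frac{12\beta\sqrt n}{\rho}\min\{1,(\sigma^0)^2\}.
\]
By \eqref{eq:width} with $j=\ell$ and $t=1$, this case contributes $\lp1/(\rho\sqrt n)$, which is at most $1/\sqrt n$.
\end{itemize}
Altogether,
\begin{equation}\label{eq:final}
\E_\pi\min\{1,4\beta\sigma_\ell(z_\ell)\}\le\zeta+Cd\log T/\sqrt n.
\end{equation}

\smallskip\noindent{\bf Step 3: elimination.} The functions $r_h+P_hV^\pm_{h+1}$ take values in $[0,H-h+1]$. By Lemma~\ref{lem:fit},
\[
0\le Q_h^+-(r_h+P_hV_{h+1}^+)\le2H\beta\sigma_h,\qquad0\le(r_h+P_hV_{h+1}^-)-Q_h^-\le2H\beta\sigma_h.
\]
Since the old menu is sound, backward induction gives $Q_h^-\le Q_h^*\le Q_h^+$ and $V_h^-\le V_h^*\le V_h^+$. In particular, optimal actions survive, and $\cD'$ is sound.

Let $W_h(s)=\max_{a\in\cD_h(s)}(Q_h^+-Q_h^-)(s,a)$ and $W_{H+1}=0$. Then $V_h^+-V_h^-\le W_h$, and
\[
Q_h^+-Q_h^-\le H\min\{1,4\beta\sigma_h\}+P_hW_{h+1}.
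\]
Thus $W_h(s)$ is at most the largest mean of $H\sum_{\ell\ge h}\min\{1,4\beta\sigma_\ell(z_\ell)\}$ over admissible policies started from $s_h=s$. Joining such a policy to any admissible policy for the earlier layers, \eqref{eq:final} gives
\[
\E_\pi W_h(s_h)\le H^2\big(\zeta+Cd\log T/\sqrt n\big)
\]
for every admissible $\pi$.

If $a\in\cD'_h(s)$, then $Q_h^-(s,a)\ge V_h^-(s)-W_h(s)$. Hence $V_h^*(s)-Q_h^*(s,a)\le2W_h(s)$. For a policy that plays from $\cD'$,
\[
V_1^*(s_1)-V^\pi=\sum_{h=1}^H\E_\pi\big[V_h^*(s_h)-Q_h^*(z_h)\big]\le2H^3\big(\zeta+Cd\log T/\sqrt n\big).
\]
This is the claimed bound.\qed

\appendix
\section{Proof of Lemma~\ref{lem:fit}}
We use the matrix Bernstein inequality \cite{Tropp}. For independent centered symmetric $d\times d$ matrices with $\|X_i\|\le b$ and $\|\sum_i\E X_i^2\|\le v$, it states that
\[
\mathbb P\Big(\Big\|\sum_iX_i\Big\|\ge t\Big)\le2d\exp\Big(-\frac{t^2/2}{v+bt/3}\Big).
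\]
Let $\Gamma=\iota I+n\Sigma$ and $X_i=\Gamma^{-1/2}(\phi(z^i)\phi(z^i)^\sT-\Sigma)\Gamma^{-1/2}$. We may take $b=v=1/\iota$. With $t=1/2$, this shows that \eqref{eq:shape} fails with probability at most $2de^{-3\iota/28}\le2dT^{-10}$.

Under \eqref{eq:shape}, $\Lambda\preceq2\iota(I+n\Sigma)$. By Lemma~\ref{lem:sgd} and Markov's inequality, each run satisfies $\|\bar\theta-\theta\|_\Lambda\le\sqrt{48\iota d}\le\beta/3$ with probability at least $3/4$. Call such a run accurate. By Hoeffding's inequality, more than half of the runs are accurate with probability at least $1-e^{-q/8}$. In that case the ball of radius $2\beta/3$ around any accurate run contains a majority. The selected ball therefore has radius at most $2\beta/3$, and it contains an accurate run. Its center is within $\beta$ of $\theta$.\qed

\section{Proof of Lemma~\ref{lem:plan}}\label{app:plan}
Let $[x]$ round each coordinate of $x$ to the nearest multiple of $1/T$ in $[-T,T]$. Let $\clip$ truncate to $[-1,1]$. Ties between actions are broken in a fixed order. By scaling, assume $\|w\|=1$; the case $w=0$ may be answered with any unit vector.

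\emph{Optimization.} Set $Q_j=\clip\<\psi_j,[w]\>$. For $h=j,\dots,1$, let $\pi_w$ choose at layer $h$ the maximizer of $Q_h(s,\cdot)$ over $\cD_h(s)$, and let $V_h(s)$ be the maximum. For $h<j$, the function $Q_h$ is obtained by fitting the label $V_{h+1}(s_{h+1})$ on the block of layer $h$ and setting
\[
Q_h=\ind(\cdot\in K_h)\,\clip\<\phi,[\widehat\theta\,]\>.
\]

\emph{Evaluation.} For each coordinate $c$ of $\psi_j$, run the same recursion from $Q'_j=\<\psi_j,e_c\>$, but let $V'_h(s)$ be the value of $Q'_h(s,\cdot)$ at the action of $\pi_w$. Coordinate $c$ of $\widehat v^{\,w}_{h,j}(s)$ is $V'_h(s)$.

Every label that can occur has the form $s\mapsto Q'(s,\arg\max_{a\in\cD_h(s)}Q(s,a))$. Here $Q$ and $Q'$ have one of the two forms above, with parameter vectors on the grid. These labels make up a class $\cF$ that does not depend on the blocks, and $|\cF|\le2H(2T^2+1)^{2d^2}$. Each fit fails with probability at most $e^{-q_1/8}\le T^{-25d^2}$. By a union bound, with probability at least $1-T^{-10}$ the fit of every label in $\cF$ succeeds at every layer.

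On this event $\|\widehat\theta\|\le\sqrt d+\beta\le T$, so rounding changes a prediction by at most $d/T$. Put $\eps_0=\beta\tau+d/T$. For $z\in K_h$, each rounded prediction is within $\eps_0$ of $P_h$ applied to its label. Clipping does not increase this error. Outside $K_h$, both the computed value and the exact value are zero. The terminal error is also at most $\eps_0$.

Backward induction now shows that $V_h(s)$ is within $H\eps_0$ of both $\max_\pi\<v^\pi_{h,j}(s),w\>$ and $\<v^{\pi_w}_{h,j}(s),w\>$. In the same way, $V'_h(s)$ is within $H\eps_0$ of coordinate $c$ of $v^{\pi_w}_{h,j}(s)$. Since $\sqrt D\le d$ and $\eps=2dH\eps_0$, both claims follow.

Finally, for $h<j$ let $A_w$ be the matrix whose rows are the rounded vectors computed at layer $h$ during evaluation. The same bounds give $\|A_w\phi(z)-P_h[v^{\pi_w}_{h+1,j}](z)\|\le\eps$ on $K_h$. Both $\pi_w$ and $A_w$ depend on $w$ only through $[w/\|w\|]$, so they take finitely many values.\qed

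\end{document}
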